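\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the stability theorem for periodic solutions of the $N$-vortex problem in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Near a nondegenerate critical point $a_0$ of the Robin function of a planar domain, the $N$-vortex problem has periodic solutions that resemble small copies of a rigidly rotating configuration in the plane. Gebhard and Ortega proved that, for a suitably stable configuration, these solutions are unstable if $a_0$ is a saddle and linearly stable if $a_0$ is an extremum. We give a short proof of this theorem. Two rank-one terms move the trivial Floquet multipliers away from $1$. The equation for the center of vorticity then gives the critical pair of multipliers through a single determinant. The proof uses neither Poincar\'e sections nor a continuation of eigenvectors, and the regular part of the Green's function has to be only $\cC^2$ instead of $\cC^4$.
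\end{abstract}

\section{Introduction}

Point vortices of strengths $\Gamma_1,\ldots,\Gamma_N\in\R\setminus\{0\}$, located at distinct points $z_1,\ldots,z_N$ of a domain $\Omega\subset\R^2$, move according to the Hamiltonian system
\begin{equation}\label{eq:intro}
\Gamma_j\dot z_j=J\nabla_{z_j}H(z),\quad j=1,\ldots,N,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Here $H=H_0-F$ with
\[
H_0(z)=-\frac1{2\pi}\sum_{j\neq k}\Gamma_j\Gamma_k\log|z_j-z_k|,\qquad
F(z)=\sum_{j,k=1}^N\Gamma_j\Gamma_k\,g(z_j,z_k).
\]
The term $H_0$ is the Hamiltonian of the whole plane. The domain enters through the symmetric function $g$, the regular part of its Green's function, and $h(x)=g(x,x)$ is called the Robin function. We refer to \cite{MP,Newton} for the origin of the model in the Euler equations.

The whole-plane system has many rigidly rotating solutions, whose stability has been studied since the 19th century; see \cite{Roberts} and the references there. In a general domain the symmetries behind these solutions are lost. Bartsch and Dai \cite{BD} showed that a small regular polygon of equal vortices nevertheless persists as a periodic solution near a suitable critical point $a_0$ of $h$. Bartsch and Gebhard \cite{BG} and Gebhard \cite{G} extended this to general nondegenerate configurations.

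The stability of these solutions was determined by Gebhard and Ortega \cite{GO}. The difficulty is that a rotating configuration has the Floquet multiplier $1$ at least four times, with a Jordan block. Two copies persist in the domain, and one has to find out whether the other two move along the real axis or along the unit circle. In \cite{GO} the monodromy operator is expanded to second order in the size of the configuration. The Jordan block is removed by Poincar\'e maps on energy levels, these maps are transferred to a common symplectic chart, and a bifurcation lemma for ``approximately simple'' eigenvalues is applied. We know of no other proof for general $N$. For two vortices and a hydrodynamic Green's function, Fejoz and Wang \cite[Proposition 5.13]{FW} have recently obtained the same alternative from an analysis of the return map of a tight pair, which also yields invariant tori.

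In this paper we replace these constructions by the evaluation of one determinant. It is classical that the center of vorticity of a tight cluster moves approximately like a single vortex. Linearizing its equation shows that, in coordinates which include this center, two rows of the monodromy matrix minus the identity are small and explicitly known to leading order. The two trivial multipliers can be shifted away from $1$ by rank-one terms that do not affect this leading order. After factoring the small parameter out of the two rows, the determinant becomes block triangular in the limit, and its value decides the question. The rank-one shift is due to Brauer \cite{Brauer}, and factoring a small parameter out of a determinant is a device for characteristic exponents that goes back to Poincar\'e \cite[Chapter IV]{Poincare}. Our contribution is the observation that these tools suffice here. Since the solutions are never differentiated with respect to the parameter, the proof also needs less regularity.

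The results are stated in Section \ref{sec:results}. Section \ref{sec:prelim} contains the estimate for the center of vorticity, Section \ref{sec:shift} the rank-one shift, and Section \ref{sec:application} the proof of the main theorem. For completeness, Section \ref{sec:nonlinear} derives the nonlinear stability result of \cite{GO} for two vortices.

\section{Statement of results}\label{sec:results}

Let $N\geq2$ and let $g\in\cC^2(\Omega\times\Omega)$ be any function with $g(x,y)=g(y,x)$. We write
\[
\Gamma=\sum_{j=1}^N\Gamma_j,\quad M=\diag(\Gamma_1,\Gamma_1,\ldots,\Gamma_N,\Gamma_N),\quad J_N=\diag(J,\ldots,J),
\]
and $\hat a=(a,\ldots,a)\in\R^{2N}$ for $a\in\R^2$. Then \eqref{eq:intro} reads
\begin{equation}\label{eq:system}
M\dot z=J_N\nabla H(z).
\end{equation}
Throughout the paper
\[
Z(t)=e^{-\nu J_Nt}z_0,\quad \nu\in\{\pm1\},
\]
is a $2\pi$-periodic relative equilibrium, that is, a rigidly rotating solution of the whole-plane system $M\dot z=J_N\nabla H_0(z)$. The Floquet multipliers of a periodic solution are the eigenvalues of its monodromy matrix, counted with algebraic multiplicity. The following terminology is that of \cite{GO}.

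\begin{definition}
a) A periodic solution is \emph{spectrally stable} if its multipliers lie on the unit circle $S^1$, and \emph{spectrally unstable} if not. It is \emph{L-stable} if it is spectrally stable, $1$ is a double multiplier, and all other multipliers are simple and different from $-1$.

b) The relative equilibrium $Z$ is \emph{nondegenerate} if its multiplier $1$ has geometric multiplicity $3$, and \emph{algebraic nondegenerate} if this multiplier has algebraic multiplicity $4$. It is \emph{LRE-stable} if it is algebraic nondegenerate and all other multipliers are simple and lie in $S^1\setminus\{-1\}$.
\end{definition}

Vortex pairs with $\Gamma\neq0$, as well as certain equilateral triangles and rhombi, are LRE-stable; see \cite[Example 2.5]{GO} and \cite{Roberts}.

Given a critical point $a_0$ of $h$, we say that a family $(z^{(r)})_{0<r<r_0}$ of $2\pi r^2$-periodic solutions of \eqref{eq:system} is \emph{induced} by $a_0$ and $Z$ if
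\begin{equation}\label{eq:induced}
z^{(r)}(t)=\hat a_0+ru^{(r)}(t/r^2)\quad\text{with }u^{(r)}\to Z\text{ uniformly as }r\to0.
\end{equation}
No regularity with respect to $r$ is part of this definition. Induced families are provided by the following known result, \cite[Theorem 1.9]{G}; see also \cite[Theorem 2.1]{BG}.

\begin{theorem}\label{thm:existence}
Let $g\in\cC^m$ with $m\geq2$, let $\Gamma\neq0$, and let the critical point $a_0$ and the relative equilibrium $Z$ be nondegenerate. Then there is an induced family for which $r\mapsto u^{(r)}$, with $u^{(0)}=Z$, is a $\cC^{m-2}$ map from $[0,r_0)$ to $H^1(\R/2\pi\Z,\R^{2N})$.
\end{theorem}

The main theorem is \cite[Theorem 2.4]{GO}, where it is proved for $g\in\cC^4$ and the family of Theorem \ref{thm:existence}.

\begin{theorem}\label{thm:main}
Let $g\in\cC^2(\Omega\times\Omega)$, let $a_0$ be a nondegenerate critical point of $h$, and let $Z$ be LRE-stable. Then induced families exist, and each of them satisfies the following for all small $r>0$.
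\begin{enumerate}[a)]
\item If $a_0$ is a saddle point of $h$, then $z^{(r)}$ is spectrally unstable.
\item If $a_0$ is a local minimum or maximum of $h$, then $z^{(r)}$ is L-stable.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:existence} is needed here only for the existence assertion. Both a) and b) will follow from one formula.

\begin{proposition}\label{prop:formula}
Let $g\in\cC^2(\Omega\times\Omega)$, and let $(z^{(r)})$ be induced by a critical point $a_0$ of $h$ and an algebraic nondegenerate $Z$. Then exactly four multipliers of $z^{(r)}$ tend to $1$ as $r\to0$. They are $1$, $1$ and the roots $\lambda_\pm(r)$ of $\lambda^2-\tau(r)\lambda+1$, where $\tau(r)$ is real and
\begin{equation}\label{eq:tau}
\tau(r)=2-4\pi^2\Gamma^2r^4\det\nabla^2h(a_0)+o(r^4).
\end{equation}
\end{proposition}

For two vortices, \eqref{eq:tau} also supplies the linear input for \cite[Theorem 2.6]{GO}. A periodic solution is called \emph{isoenergetically orbitally stable} if it corresponds to a Lyapunov stable fixed point of its Poincar\'e map within the energy level.

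\begin{theorem}\label{thm:nonlinear}
Let $N=2$, $\Gamma\neq0$, $g\in\cC^\infty(\Omega\times\Omega)$, and let $a_0$ be a nondegenerate local minimum or maximum of $h$. Let $(z^{(r)})$ be the family which Theorem \ref{thm:existence}, with $m\geq6$, associates to $a_0$ and the $2\pi$-periodic vortex pair. Then there is $r_1>0$ such that $z^{(r)}$ is isoenergetically orbitally stable for almost every $r\in(0,r_1)$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{The rescaled problem}

We translate $a_0$ to the origin, fix an induced family and put $u^{(0)}=Z$. Vectors are columns, a prime denotes the Jacobian matrix, and $I$ is the identity matrix. Since $\nabla H_0$ is homogeneous of degree $-1$, the function $u^{(r)}$ in \eqref{eq:induced} is a $2\pi$-periodic solution of
\[
\dot u=V_r(u):=M^{-1}J_N\nabla H_r(u),\qquad H_r(u)=H_0(u)-F(ru).
\]
This is the scaling used in \cite{BD,BG,GO}. For $r\geq0$ let $X_r(t)$ be the solution of
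\begin{equation}\label{eq:linearized}
\dot X_r(t)=V_r'\big(u^{(r)}(t)\big)X_r(t),\qquad X_r(0)=I,
\end{equation}
and set
\[
X_r=X_r(2\pi),\qquad f_r=V_r\big(u^{(r)}(0)\big),\qquad n_r=\nabla H_r\big(u^{(r)}(0)\big).
\]
For $r>0$, $X_r$ is the monodromy matrix of both $u^{(r)}$ and $z^{(r)}$. As $r\to0$, the coefficient matrix in \eqref{eq:linearized} converges uniformly to $V_0'(Z(t))$. Hence $X_r(t)\to X_0(t)$ uniformly on $[0,2\pi]$. Also
\begin{equation}\label{eq:limits}
f_r\to f_0=-\nu J_Nz_0,\qquad n_r\to n_0=-\nu Mz_0 .
\end{equation}

We use two standard properties of periodic orbits of autonomous Hamiltonian systems, see \cite{MHO}. First, invariance under time shifts and conservation of energy give
\begin{equation}\label{eq:trivial}
X_rf_r=f_r,\qquad n_r^TX_r=n_r^T,\qquad n_r^Tf_r=0.
\end{equation}
Second, $X_r$ is real and preserves the symplectic form $(v,w)\mapsto\langle Mv,J_Nw\rangle$. Its eigenvalues, with their multiplicities, are therefore invariant under $\lambda\mapsto\bar\lambda$ and $\lambda\mapsto1/\lambda$.

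\subsection{The whole-plane case}

The center of vorticity is, up to the factor $\Gamma$, the linear map
\[
C:\R^{2N}\to\R^2,\qquad Cv=\sum_{j=1}^N\Gamma_jv_j.
\]
It satisfies $CJ_N=JC$ and $CM^{-1}J_Nv=J\sum_jv_j$. Since $H_0$ is translation invariant, we have $\sum_j\nabla_{z_j}H_0=0$, and so $CV_0=0$. Consequently $CV_0'=0$ and $Cf_0=0$, and by \eqref{eq:linearized} and \eqref{eq:limits}
\begin{equation}\label{eq:conserved}
CX_0(t)=C,\qquad Cz_0=0.
\end{equation}

The next lemma checks the hypotheses of Theorem \ref{thm:existence}. Its statement is contained in \cite[Section 3.2]{GO}.

\begin{lemma}\label{lem:plane}
The multiplier $1$ of $Z$ has algebraic multiplicity at least $4$. If $Z$ is algebraic nondegenerate, then $Z$ is nondegenerate and $\Gamma\neq0$.
\end{lemma}

\begin{proof}
The functions $\hat a+\rho Z(t/\rho^2+s)$ solve the whole-plane system. Differentiating with respect to $a$, $s$ and $\rho$, we see that $\hat a$, $\dot Z$ and $Z-2t\dot Z$ solve its linearization along $Z$. Let $D=\{\hat a:a\in\R^2\}$, and note that $f_0\notin D$ because the vortices are distinct. Then $X_0-I$ vanishes on $D\oplus\R f_0$ and maps $z_0$ to $-4\pi f_0\neq0$. So the generalized eigenspace for the eigenvalue $1$ contains the four-dimensional space $E=D\oplus\R f_0\oplus\R z_0$.

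If $Z$ is algebraic nondegenerate, this generalized eigenspace equals $E$. Then the geometric multiplicity is $3$, and $\R^{2N}$ is the sum of $E$ and the range of $X_0-I$. By \eqref{eq:conserved}, $C$ vanishes on this range, on $z_0$ and on $f_0$. As $C\neq0$, it does not vanish on $D$, where $C\hat a=\Gamma a$. Thus $\Gamma\neq0$.
\end{proof}

\subsection{The center of vorticity}

For $r>0$ the center of vorticity is no longer conserved, but it moves slowly. Let
\[
B=-\Gamma J\nabla^2h(0),\qquad\text{so that}\quad\det B=\Gamma^2\det\nabla^2h(0).
\]
The following estimate takes the place of the expansion of $X_r$ in \cite[Lemma 3.9]{GO}.

\begin{lemma}\label{lem:center}
As $r\to0$,
\[
Cf_r=o(r^2),\qquad C(X_r-I)=2\pi r^2BC+o(r^2).
\]
\end{lemma}

\begin{proof}
Since $CV_0=0$, we have $CV_r(u)=r\Phi(ru)$ with
\[
\Phi(z)=-J\sum_j\nabla_{z_j}F(z)=-J\sum_{j,k}\Gamma_j\Gamma_k\,\gamma(z_j,z_k),\qquad\gamma=\nabla_xg+\nabla_yg.
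\]
The $\cC^1$ map $\gamma$ satisfies $\gamma(x,y)=\gamma(y,x)$ and $\gamma(x,x)=\nabla h(x)$. Hence $\gamma(0,0)=0$, and both partial Jacobians of $\gamma$ at $(0,0)$ equal $\frac12\nabla^2h(0)$. It follows that $\Phi(0)=0$ and
\[
\Phi'(0)v=-J\nabla^2h(0)\sum_{j,k}\Gamma_j\Gamma_k\frac{v_j+v_k}2=BCv.
\]
Using $Cu^{(r)}(0)\to Cz_0=0$, we obtain
\[
Cf_r=r\Phi\big(ru^{(r)}(0)\big)=r^2BCu^{(r)}(0)+o(r^2)=o(r^2).
\]
Moreover $CV_r'(u)=r^2\Phi'(ru)$. Applying $C$ to \eqref{eq:linearized} and integrating gives
\[
C(X_r-I)=r^2\int_0^{2\pi}\Phi'\big(ru^{(r)}(t)\big)X_r(t)\,dt.
\]
The integrand converges uniformly to $BCX_0(t)$, which equals $BC$ by \eqref{eq:conserved}.
\end{proof}

\section{Shifting two eigenvalues}\label{sec:shift}

The following lemma is Brauer's theorem \cite[Theorem 27]{Brauer}, applied once to a right and once to a left eigenvector. We include the proof.

\begin{lemma}\label{lem:shift}
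Let $X$ be a square matrix and let $f,n,p,w$ be vectors with
\[
Xf=f,\quad n^TX=n^T,\quad n^Tf=0,\quad \alpha:=p^Tf\neq0,\quad\beta:=n^Tw\neq0.
\]
Then the eigenvalues of $Y=X+fp^T+wn^T$ arise from those of $X$ by replacing two copies of $1$ with $1+\alpha$ and $1+\beta$.
\end{lemma}

\begin{proof}
For $\lambda\neq1$, multiplying out shows that
\[
Y-\lambda I=\Big(I+\frac{wn^T}{1-\lambda}\Big)(X-\lambda I)\Big(I+\frac{fp^T}{1-\lambda}\Big).
\]
Since $\det(I+xy^T)=1+y^Tx$, this gives the polynomial identity
\[
(1-\lambda)^2\det(Y-\lambda I)=(1+\alpha-\lambda)(1+\beta-\lambda)\det(X-\lambda I).\qedhere
\]
\end{proof}

\section{Application to the monodromy matrix}\label{sec:application}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Let $b=Z_1(0)-Z_2(0)\neq0$ and $w=(b/\Gamma_1,-b/\Gamma_2,0,\ldots,0)$. Then $Cw=0$, and $n_0^Tw=-\nu|b|^2\neq0$ by \eqref{eq:limits}. For $r\geq0$ define
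\[
Y_r=X_r+f_rf_0^T+wn_r^T.
\]
We have $Y_r\to Y_0$, and the numbers $f_0^Tf_r$ and $n_r^Tw$ have nonzero limits. By \eqref{eq:trivial}, Lemma \ref{lem:shift} applies for all small $r\geq0$. Since $1$ is a fourfold eigenvalue of $X_0$, it is a double eigenvalue of $Y_0$. So exactly two eigenvalues $\lambda_\pm=\lambda_\pm(r)$ of $Y_r$ tend to $1$, and the eigenvalues of $X_r$ that tend to $1$ are $1,1,\lambda_+,\lambda_-$. This list is invariant under inversion and conjugation. Hence $\lambda_+\lambda_-=1$, and $\tau=\lambda_++\lambda_-$ is real.

By Lemma \ref{lem:center} and $Cw=0$,
\[
C(Y_r-I)=2\pi r^2BC+o(r^2).
\]
In the linear coordinates $(Cv,v_2,\ldots,v_N)$ on $\R^{2N}$, this says that
\[
Y_r-I=\begin{pmatrix}2\pi r^2B+o(r^2)&o(r^2)\\ K_1+o(1)&K+o(1)\end{pmatrix},\qquad
Y_0-I=\begin{pmatrix}0&0\\ K_1&K\end{pmatrix},
\]
with constant matrices $K_1$ and $K$. As $0$ is only a double eigenvalue of $Y_0-I$, we have $\det K\neq0$.

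We now evaluate $\det(Y_r-I)$ in two ways. Taking the factor $2\pi r^2$ out of each of the first two rows gives
\[
\det(Y_r-I)=4\pi^2r^4\big(\det B\,\det K+o(1)\big).
\]
On the other hand, two eigenvalues of $Y_r-I$ are $\lambda_\pm-1$, and the remaining ones tend to the eigenvalues of $K$. Therefore
\[
\det(Y_r-I)=(\lambda_+-1)(\lambda_--1)\big(\det K+o(1)\big)=(2-\tau)\big(\det K+o(1)\big).
\]
Comparison yields $2-\tau=4\pi^2r^4(\det B+o(1))$, which is \eqref{eq:tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:plane}, $Z$ is nondegenerate and $\Gamma\neq0$, so Theorem \ref{thm:existence} provides an induced family. Consider any such family, and let $r>0$ be small.

a) If $\det\nabla^2h(a_0)<0$, then $\tau(r)>2$ by \eqref{eq:tau}. One of the multipliers $\lambda_\pm(r)$ is then real and larger than $1$.

b) If $\det\nabla^2h(a_0)>0$, then $0<\tau(r)<2$, so $\lambda_\pm(r)$ are distinct points of $S^1\setminus\{\pm1\}$. Every multiplier $\mu\neq1$ of $Z$ is simple and lies in $S^1\setminus\{-1\}$. Hence exactly one multiplier $\mu_r$ of $z^{(r)}$ tends to $\mu$. Since $1/\bar\mu_r$ is also a multiplier that tends to $\mu$, we get $|\mu_r|=1$. Thus all multipliers other than the double multiplier $1$ are simple and lie in $S^1\setminus\{-1\}$.
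\end{proof}

\begin{remark}
Solving the quadratic equation in Proposition \ref{prop:formula} recovers the expansion
\[
\lambda_\pm(r)=1\pm2\pi\Gamma r^2\sqrt{-\det\nabla^2h(a_0)}+o(r^2)
\]
of \cite{GO}. As observed there, part a) only requires $Z$ to be algebraic nondegenerate.
\end{remark}

\section{Nonlinear stability for two vortices}\label{sec:nonlinear}

Once \eqref{eq:tau} is known, the argument is that of \cite[Section 6]{GO}, and we claim no novelty for it. It rests on the following consequence of Herman's last geometric theorem \cite{FK}. Suppose that a $\cC^\infty$ area preserving local diffeomorphism of the plane has a fixed point with eigenvalues $e^{\pm2\pi i\theta}$, where $\theta$ is Diophantine. Then this fixed point is Lyapunov stable. Here Diophantine means that there are $c,\sigma>0$ with $|\theta-p/q|\geq cq^{-\sigma}$ for all integers $p$ and $q\geq1$. Almost every real number has this property.

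\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
For $N=2$ there are only four multipliers, so $Z$ is algebraic nondegenerate by Lemma \ref{lem:plane}. Proposition \ref{prop:formula} gives
\[
\tau(r)=\tr X_r-2=2-\kappa r^4+o(r^4)\quad\text{with }\kappa>0.
\]
The map $r\mapsto u^{(r)}(0)$ is of class $\cC^4$ on $[0,r_0)$ by Theorem \ref{thm:existence}, and the flow of $V_r$ is smooth in $(r,t,u)$. Hence $\tau$ is of class $\cC^4$ up to $r=0$, and Taylor's formula gives $\tau'(r)=-4\kappa r^3+o(r^3)$. It follows that $\theta(r)=\frac1{2\pi}\arccos\big(\tau(r)/2\big)$ is a diffeomorphism from some interval $(0,r_1)$ onto its image. So $\theta(r)$ is Diophantine for almost every $r\in(0,r_1)$. The Poincar\'e map of $z^{(r)}$ within its energy level is a smooth area preserving map of a two-dimensional section, and its fixed point has the eigenvalues $\lambda_\pm(r)=e^{\pm2\pi i\theta(r)}$. Herman's theorem completes the proof.
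\end{proof}

\end{document}
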